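\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large On permuted Hardy-Littlewood-P\'olya sequences:\\[2mm]
a short elementary proof of the limit theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}\ \ Let $(n_k)$ be a Hardy-Littlewood-P\'olya
sequence and let $f$ be a periodic function of bounded variation with mean
zero. Aistleitner, Berkes and Tichy proved that the permuted sums
$\sum_{k\le N}f(n_{\sigma(k)}x)$ obey the central limit theorem and the law
of the iterated logarithm, provided that their variances do not degenerate.
Their proof rests on a quantitative form of the subspace theorem. We give a
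much shorter proof, which is self-contained and quotes nothing from number
theory beyond Chebyshev's bound for $\mathrm{lcm}(1,\dots,n)$. It also needs
a weaker assumption on the variances.

\section{Introduction}

Let $n_1<n_2<\dots$ be the elements of the multiplicative semigroup generated
by finitely many coprime integers greater than $1$. Such a sequence is called
a Hardy-Littlewood-P\'olya sequence. With two or more generators it grows
subexponentially, yet the functions $f(n_kx)$ imitate independent random
variables. Philipp \cite{ph} proved a law of the iterated logarithm (LIL) for
the discrepancy of $(n_kx)$, and Fukuyama and Petit \cite{fp} proved the
central limit theorem (CLT) for $\sum f(n_kx)$. Fukuyama \cite{fu} found that
the constant in the LIL can change when the terms are rearranged. Aistleitner,
Berkes and Tichy \cite[Theorem 1]{abt} then showed that both limit theorems
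survive rearrangement if the sums are normed by their standard deviations.
Our aim is to give a simple proof of their result, in the following form.

\begin{thm}\label{th1}
Let $f:\mathbb R\to\mathbb R$ have period $1$, bounded variation on $[0,1]$
and integral $0$ over $[0,1]$. Let $\sigma$ be a permutation of $\mathbb N$
and put
$$
S_N=\sum_{k=1}^N f(n_{\sigma(k)}x),\qquad A_N^2=\int_0^1S_N^2\,dx .
$$
If
\begin{equation}\label{var}
\liminf_{N\to\infty}A_N^2/N>0,
\end{equation}
then $S_N/A_N\to_d N(0,1)$ and
\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{S_N}{(2A_N^2\log\log A_N^2)^{1/2}}=1
\qquad\text{a.e.}
\end{equation}
\end{thm}

In \cite{abt} a linear lower bound is assumed for the variance of the sum over
$M<k\le M+N$, uniformly in $M\ge1$. The case $M=1$ and the triangle inequality
already give (\ref{var}), so Theorem \ref{th1} contains the original
statement.

The proof in \cite{abt} starts from the bound of Amoroso and Viada \cite{av}
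for linear equations in a multiplicative group, which depends on the
quantitative subspace theorem (cf.\ \cite{ess}). From it the authors derive
moment estimates for one and for two blocks of terms, then an interlaced
mixing property, and finally the LIL, whose upper half is obtained by the
method of Erd\H os and G\'al \cite{eg}. The same probabilistic scheme is used
in \cite{abt2}. Unit equations in arbitrarily many variables also underlie the
CLT of Cohen and Conze \cite{cc} for commuting endomorphisms, and the account
of the subject in the survey \cite{survey}. We know of no earlier proof of
Theorem \ref{th1} that avoids the subspace theorem.

We simplify both halves of the argument. On the arithmetic side, the theorem
of Amoroso and Viada gives far more than is needed. It bounds by $O_d(N)$ the
number of nondegenerate solutions of $u_1+\dots+u_d=0$ in a set of $N$
frequencies, while a small power saving over $N^{d/2}$ is enough. Lemma
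\ref{count} obtains such a saving by a short induction. On the probabilistic
side, we use one moment estimate, Lemma \ref{mom}, and apply it to the partial
sums themselves at the times $\exp(n^a)$. Taking $a<1$ gives the upper half of
the LIL, and taking $a>1$ gives the lower half. No mixing condition and no
approximation of distribution functions is required.

Lemmas \ref{chang}--\ref{two} are known in substance, and we include their
proofs in full. Lemma \ref{chang} and its proof are due to Chang \cite{ch};
see also Gundy and Varopoulos \cite{gv}. Lemma \ref{gap} is a gap principle of
the kind used in \cite{ev,sch}. Lemma \ref{two} is a case of a theorem of
Evertse \cite{ev}, and we prove it by a version over $\mathbb Q$ of the
hypergeometric argument of Beukers and Schlickewei \cite{bs}. The step that we
believe to be new is Lemma \ref{count}. Inequalities of Chang's type were
combined with unit equations in \cite{hrsz}, where the general case still uses
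the subspace theorem. The expansion of moments over pairings and the Taylor
expansion in Lemma \ref{cf} are classical, and both appear in \cite{abt}. The
dyadic chaining and the second moment method of Section 3 are standard.

\section{An elementary moment estimate}

Let $\cP$ be the set of primes dividing the generators of $(n_k)$, let
$r=|\cP|$, and let $\Gamma$ be the group of positive rationals generated by
$\cP$. A \emph{coset} is a set $a\Gamma$ with $a\in\mathbb Q\setminus\{0\}$.
A nonempty finite subset of a coset is called \emph{admissible}. We study the
equation
\begin{equation}\label{eq}
u_1+\dots+u_d=0,
\end{equation}
where each $u_i$ lies in a prescribed coset. A solution is
\emph{nondegenerate} if no nonempty proper subsum vanishes. We write $v_p(u)$
for the exponent of the prime $p$ in $u$, and put $|u|_p=p^{-v_p(u)}$ and
$|u|_\infty=|u|$. In Lemmas \ref{chang}--\ref{count} all constants depend only
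on $r$; in particular, they do not depend on the cosets.

\begin{lem}\label{chang}
If $B_1,\dots,B_d$ are admissible, then (\ref{eq}) has at most
$(2d)^{rd}\prod_i|B_i|^{1/2}$ solutions with $u_i\in B_i$.
\end{lem}

\begin{proof}
Clearing denominators, we may assume that the sets consist of integers. Put
$F_B(x)=\sum_{u\in B}e^{2\pi iux}$. The number of solutions is
$\int_0^1\prod_iF_{B_i}\le\prod_i\|F_{B_i}\|_{2d}$. Fix $p\in\cP$ and split an
admissible set $B$ into the parts $B(j)=\{u\in B:v_p(u)=j\}$. The quantity
$\|F_B\|_{2d}^{2d}$ counts the solutions of
$u_1+\dots+u_d=u_{d+1}+\dots+u_{2d}$ in $B$, and in each of them the least
value of $v_p$ occurs at least twice. Hence, by H\"older's inequality,
$$
\|F_B\|_{2d}^{2d}\le(2d)^2\sum_j\int_0^1|F_{B(j)}|^2|F_B|^{2d-2}
\le(2d)^2\|F_B\|_{2d}^{2d-2}\sum_j\|F_{B(j)}\|_{2d}^2 .
$$
Thus $\|F_B\|_{2d}^2\le(2d)^2\sum_j\|F_{B(j)}\|_{2d}^2$. Once all $r$ primes
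have been used, the parts are singletons, and so
$\|F_B\|_{2d}^2\le(2d)^{2r}|B|$.
\end{proof}

Each solution $u$ of (\ref{eq}) has a unique positive multiple whose
coordinates are integers with greatest common divisor $1$. We call this the
\emph{primitive form} of $u$. The largest absolute value of its coordinates is
the \emph{height} $h(u)$. For $p\notin\cP$, the exponent of $p$ in each
coordinate of the primitive form is determined by the cosets. Also,
\begin{equation}\label{height}
h(u)=\kappa\prod_{p\in\cP\cup\{\infty\}}\max_i|u_i|_p ,
\end{equation}
where $\kappa=\prod_{p\notin\cP}\max_i|u_i|_p$, a product over the remaining
primes, depends only on the cosets.

\begin{lem}\label{gap}
Let $d\ge3$ and $H\ge1$. The solutions of (\ref{eq}) with $H\le h(u)\le H^2$
can be split into $d^{O(d)}$ classes, each of which spans a subspace of
$\mathbb Q^d$ of dimension at most $d-2$.
\end{lem}

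\begin{proof}
Pass to primitive forms. Divide $[0,2\log H]$ into $4rd^2$ equal intervals,
and classify the solutions by the intervals containing the $rd$ numbers
$v_p(u_i)\log p$, $p\in\cP$. If $H\le d^{2d}$, the intervals are shorter than
$\log2$, so a class contains only one primitive form.

Let $H>d^{2d}$ and fix a class. Let $g_i$ be the greatest common divisor of
the $i$-th coordinates of its members, and put $G=g_1\cdots g_d$ and
$\theta=H^{1/(2d^2)}$. Then $|u_i|\le\theta g_i$ throughout the class, and so
$\max_ig_i\ge H/\theta$. Take any $d-1$ members as the rows of a matrix. Each
row has sum $0$, so all minors of order $d-1$ have the same absolute value
$\Delta$. Omitting column $j$ shows that $G\mid g_j\Delta$. Since
$\gcd(g_1,\dots,g_d)=1$, we get $G\mid\Delta$. On the other hand, omitting the
column with the largest $g_j$ gives $\Delta\le d^d\theta^dH^{-1}G<G$. Hence
$\Delta=0$.
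\end{proof}

\begin{lem}\label{two}
For $d=3$ the solutions of (\ref{eq}) have $O(1)$ primitive forms.
Consequently, a nonzero rational has $O(1)$ representations as $u_1+u_2$ with
$u_1,u_2$ in prescribed cosets.
\end{lem}

\begin{proof}
The cosets fix the signs, so we may write the primitive forms as $a+b=c$ with
pairwise coprime positive integers $a,b,c$. The height is $c$. The part $D$ of
$abc$ composed of primes outside $\cP$ is the same for all triples, and
$c^4\ge2D$. Let $L=L(r)$ be a large integer. By Lemma \ref{gap}, every range
$H\le c\le H^{4L}$ contains $O(1)$ triples. We may therefore assume that
$c>(2D)^L$. Divide $[0,1]$ into $L$ equal intervals, and classify the triples
by the intervals containing the numbers $v_p(z)\log p/\log c$, where
$z=a,b,c$ and $p\in\cP$. It suffices to show that any two triples $(a,b,c)$
and $(a',b',c')$ of the same class satisfy $c'\le c^L$.

Suppose that $c'>c^L$. Choose $m=2n+1$, with $n$ odd, such that
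$c^m\le c'<c^{m+4}$. For $z=a,b,c$ and $p\in\cP$ we have
$$
|v_p(z^m)-v_p(z')|\log p\le L^{-1}\log c'+4\log c\le5L^{-1}\log c' .
$$
Moreover, $D^m\le(c')^{1/L}$. Hence the pairwise coprime numbers
$g_z=\gcd(z^m,z')$ satisfy
\begin{equation}\label{gcd}
\max(z^m,z')\le Rg_z,\qquad\text{where }R=(c')^{(5r+1)/L}.
\end{equation}
Let $\Lambda=\mathrm{lcm}(1,\dots,3n+1)$, so that $\Lambda=e^{O(n)}$ by
Chebyshev's bound. Let $X$ and $Y$ be the integrals of
$\Lambda\,(t(a-t)(c-t))^n$ over $[0,a]$ and $[a,c]$. The substitutions $t=ay$,
$t=a+by$ and $t=cy$ give
\begin{align*}
X&=a^m\Lambda\int_0^1\bigl(y(1-y)(c-ay)\bigr)^n\,dy,\\
Y&=-b^m\Lambda\int_0^1\bigl(y(1-y)(a+by)\bigr)^n\,dy,\\
X+Y&=c^m\Lambda\int_0^1\bigl(y(1-y)(a-cy)\bigr)^n\,dy .
\end{align*}
The integrands are integer polynomials of degree $3n$, so $X$, $Y$ and $X+Y$
are integers divisible by $a^m$, $b^m$ and $c^m$, respectively. As $X>0>Y$,
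the number $Xb'-Ya'=Xc'-(X+Y)a'$ is a positive multiple of $g_ag_bg_c$. By
(\ref{gcd}) it is at most $2\Lambda c^nR^2g_ag_b$. Since $c^n\le(c')^{1/2}$
and $c>2^L$, we obtain
$$
c'\le Rg_c\le2\Lambda c^nR^3\le(c')^{1/2+O(1/L)},
$$
with an implied constant independent of $L$. This is false for large $L$.
\end{proof}

We can now improve on Lemma \ref{chang} for nondegenerate solutions. In each
absolute value, the two largest terms of a solution have about the same size.
If that size is rare in our sets, there are few such pairs, and Lemma
\ref{two} gives a saving. If it is common for every absolute value, there are
few possibilities for the height, and Lemma \ref{gap} gives a second equation.

\begin{lem}\label{count}
There are constants $K,\beta\ge1$ with the following property. Let $d\ge3$,
$N\ge1$, and let $B_1,\dots,B_d$ be admissible sets with $|B_i|\ge N$ for
$i\ge2$. Then the number of nondegenerate solutions of (\ref{eq}) with
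$u_i\in B_i$ is at most
$$
\eta(d)\prod_{i=1}^d|B_i|^{1/2},\qquad\text{where }
\eta(d)=d^{Kd}N^{-1/d^{\beta}}.
$$
\end{lem}

\begin{proof}
We use induction on $d$. Note that $\eta$ is increasing on $[1,\infty)$. Put
$\Pi=\prod_i|B_i|^{1/2}$ and $\varepsilon=N^{-2/d^\beta}$. For
$p\in\cP\cup\{\infty\}$, define the \emph{$p$-level} of a rational $z\ne0$ as
$\lfloor\log_d|z|_p\rfloor$. Call a $p$-level $\ell$ \emph{heavy} if, for some
$j$, more than $\varepsilon|B_j|$ elements of $B_j$ have $p$-level $\ell$ or
$\ell-1$. For each $p$ there are at most $2d/\varepsilon$ heavy levels. The
\emph{top} $p$-level of a solution is the largest $p$-level of its terms.

\medskip\noindent
\emph{Case 1: for some $p$, the top $p$-level $\ell$ is not heavy.} Let $u_i$
have the largest $|u_i|_p$. By the triangle inequality, another term $u_j$ has
$p$-level $\ell$ or $\ell-1$. Fix $p,i,j$. Each $u_i$ leaves at most
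$\varepsilon|B_j|$ choices for $u_j$, so at most $\varepsilon|B_i||B_j|$ pairs
$(u_i,u_j)$ can occur. None of them has sum $0$, by nondegeneracy. Let
$\rho(y)$ be the number of these pairs with sum $y$, and let $w(y)$ be the
number of choices of the other $d-2$ terms with sum $-y$. Lemma \ref{two}, and
Lemma \ref{chang} for $2d-4$ terms, give
$$
\sum_y\rho(y)^2\ll\varepsilon|B_i||B_j|,\qquad
\sum_yw(y)^2\le d^{O(d)}\prod_{k\ne i,j}|B_k| .
$$
Apply the Cauchy-Schwarz inequality to $\sum_y\rho(y)w(y)$ and sum over
$p,i,j$. This bounds the number of solutions in Case 1 by
$d^{O(d)}\varepsilon^{1/2}\Pi$.

\medskip\noindent
\emph{Case 2: all top levels are heavy.} There are at most
$(2d/\varepsilon)^{r+1}$ choices for these levels. By (\ref{height}), each
choice determines the integer $h(u)$ up to a factor $d^{r+1}$, and thus
confines it to $O(d)$ ranges $[H,H^2]$. By Lemma \ref{gap}, every solution in
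Case 2 satisfies one of $d^{O(d)}\varepsilon^{-r-1}$ equations
\begin{equation}\label{second}
c_1u_1+\dots+c_du_d=0
\end{equation}
whose coefficients are rational and not all equal.

Fix such an equation and group the indices by the value of $c_i$. If there are
only two groups, then (\ref{eq}) and (\ref{second}) force the sum over each
group to vanish, and there are no nondegenerate solutions. Otherwise at least
two groups avoid the index $1$, and one of them, say $I$, has
$|I|\le(d-1)/2$. Subtracting a multiple of (\ref{eq}) from (\ref{second}), we
may assume that $c_i=0$ exactly for $i\in I$. Lemma \ref{chang}, applied to
the sets $c_iB_i$ with $i\notin I$, leaves at most
$d^{O(d)}\prod_{i\notin I}|B_i|^{1/2}$ choices for $(u_i)_{i\notin I}$.

Fix these terms too, and let $y\ne0$ be their sum. Then
$y+\sum_{i\in I}u_i=0$ is a nondegenerate relation with $|I|+1\le2d/3$ terms.
It has at most $\eta(2d/3)\prod_{i\in I}|B_i|^{1/2}$ solutions. For $|I|\ge2$
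this is the induction hypothesis, with $\{y\}$ as the first set. For $|I|=1$,
which is the only possibility when $d=3$, it holds because there is at most
one solution and $\eta(2d/3)\ge\eta(2)\ge N^{-1/2}$.

\medskip
Altogether, the number of nondegenerate solutions is at most
$$
d^{Cd}\bigl(\varepsilon^{1/2}+\varepsilon^{-r-1}\eta(2d/3)\bigr)\Pi,
$$
where $C$ depends on $r$ but not on $K$ or $\beta$. Choose $\beta$ so that
$(3/2)^\beta=2r+3$, and let $K=3C+3$. The last expression is then at most
$2d^{(C+2K/3)d}N^{-1/d^\beta}\Pi\le\eta(d)\Pi$.
\end{proof}

From now on $\Prob$ and $\E$ refer to Lebesgue measure on $[0,1]$,
$\|\cdot\|$ is the $L^2$ norm, and $Z$ is a standard normal variable.
Constants may depend on $f$, $(n_k)$ and $\sigma$. Since $f$ has bounded
variation, we may multiply it by a positive constant and assume that $|f|\le1$
and $|\hat f(j)|\le1/|j|$ for $j\ne0$. Recall that $\hat f(0)=0$. By
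Parseval's formula,
$$
|\E f(n_kx)f(n_lx)|\le\frac{\gcd(n_k,n_l)^2}{n_kn_l}\sum_{j\ne0}\frac1{j^2}
\ll\prod_{p\in\cP}p^{-|v_p(n_k)-v_p(n_l)|}.
$$
The sum of the right hand side over $l$ is bounded uniformly in $k$. Hence
\begin{equation}\label{cov}
|\E S_NS_M|\ll N\qquad(N\le M).
\end{equation}

For a finite nonempty set $I\subset\mathbb N$ put
$Y_I=|I|^{-1/2}\sum_{k\in I}f(n_kx)$, and let $\delta=1/(4\beta)$.

\begin{lem}\label{mom}
Let $N$ be a sufficiently large integer, let $d\le(\log N)^\delta$, and let
$I_1,\dots,I_d\subset\mathbb N$ satisfy $N\le|I_i|\le N^4$. Then
\begin{equation}\label{wick}
\Bigl|\E\,Y_{I_1}\cdots Y_{I_d}
-\sum_\pi\prod_{\{i,j\}\in\pi}\E\,Y_{I_i}Y_{I_j}\Bigr|\le e^{-\sqrt{\log N}},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,d\}$ into pairs.
\end{lem}

\begin{proof}
The difference vanishes for $d\le2$, so let $d\ge3$, and put
$\Pi=\prod_i|I_i|^{1/2}\le N^{2d}$. Let $g$ be the Fej\'er mean of $f$ with
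$\hat g(j)=(1-|j|/D)_+\hat f(j)$, where $D=N^{6d}$. Then $|g|\le1$ and
$\|f-g\|\le2D^{-1/2}$. Replacing $f$ by $g$, one factor at a time, changes the
difference in (\ref{wick}) by at most
$d^{O(d)}\Pi\|f-g\|\le d^{O(d)}N^{-1}$. For $g$ the difference equals
\begin{equation}\label{expand}
\Pi^{-1}\sum_{0<|j_1|,\dots,|j_d|<D}\hat g(j_1)\cdots\hat g(j_d)
\sum_{u\in B_1\times\dots\times B_d}
\bigl(\mathbf 1\{u_1+\dots+u_d=0\}-\nu(u)\bigr).
\end{equation}
Here $B_i=\{j_in_k:k\in I_i\}$ is admissible, and $\nu(u)\le d^d$ is the
number of partitions of the terms of $u$ into pairs with sum $0$.

A tuple $u$ contributes only if it solves (\ref{eq}) and $\nu(u)\ne1$. If
$\nu(u)=0$, split its terms into minimal vanishing subsums. One of these is a
nondegenerate relation with at least three terms, and such relations are
counted by Lemma \ref{count}. If $\nu(u)\ge2$, then four of the terms have the
form $y,y,-y,-y$. In four given positions, the number of such quadruples is at
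most $\min|B_i|\le N^{-1}\prod|B_i|^{1/2}$, where $i$ runs over these
positions. In both cases the remaining terms, if any, have sum $0$ and are
counted by Lemma \ref{chang}. The inner sum in (\ref{expand}) is therefore at
most $d^{O(d)}N^{-1/d^\beta}\Pi$ in absolute value. Since
$\sum_j|\hat g(j)|\ll d\log N$, the left hand side of (\ref{wick}) is at most
$$
(d\log N)^{O(d)}N^{-1/d^\beta}
\le\exp\bigl(O((\log N)^{1/4}\log\log N)-(\log N)^{3/4}\bigr),
$$
which proves the lemma.
\end{proof}

\noindent{\bf Remark.} Lemmas \ref{gap}--\ref{count} serve only to replace the
theorem of Amoroso and Viada. That theorem bounds the number of nondegenerate
solutions by $e^{O(d^6)}\min_i|B_i|$, and with this bound the proof above
gives Lemma \ref{mom} for $\delta=1/7$. A reader who grants the arithmetic
input of \cite{abt} can thus omit these three lemmas.

\begin{lem}\label{cf}
Assume (\ref{var}) and put $U_N=S_N/A_N$. Let $N$ be sufficiently large,
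$N\le M\le N^4$, and $V=sU_N+tU_M$ with real $s,t$. Then
\begin{equation}\label{moments}
\bigl|\E V^d-\|V\|^d\,\E Z^d\bigr|\le(C|s|+C|t|)^de^{-\sqrt{\log N}}
\qquad\text{for }1\le d\le(\log N)^\delta,
\end{equation}
and
\begin{equation}\label{char}
\bigl|\E e^{iV}-e^{-\|V\|^2/2}\bigr|\ll e^{-(\log N)^\delta}
\qquad\text{for }|s|,|t|\le(\log N)^{\delta/4}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{var}), $U_N$ is a bounded multiple of
$Y_{\{\sigma(1),\dots,\sigma(N)\}}$, and similarly for $U_M$. The number of
partitions of $d$ objects into pairs is $\E Z^d$. Thus (\ref{moments}) follows
from (\ref{wick}) by multilinearity.

Now let $d$ be the largest even integer not exceeding $(\log N)^\delta$.
Expand $e^{iy}$ up to degree $d-1$, with remainder at most $y^d/d!$, at $y=V$
and at $y=\|V\|Z$. By (\ref{moments}) and $\E Z^d/d!\le(e/d)^{d/2}$, the left
hand side of (\ref{char}) is at most
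$$
\exp\bigl(C|s|+C|t|-\sqrt{\log N}\bigr)+2\bigl(e\|V\|^2/d\bigr)^{d/2}.
$$
Since $\delta\le1/4$ and $\|V\|^2\le(|s|+|t|)^2=o(d)$, this is $O(e^{-d})$.
\end{proof}

\section{Proof of Theorem 1}

By (\ref{moments}) with $s=1$ and $t=0$, every moment of $U_N$ converges to
the corresponding moment of $Z$. This proves the CLT.

By (\ref{var}) and (\ref{cov}) we have $N\ll A_N^2\ll N$ for large $N$. Hence
(\ref{lil}) says that
$$
\Lambda:=\limsup_{N\to\infty}\frac{U_N}{\sqrt{2\log\log N}}=1
\qquad\text{a.e.}
$$
We show that $\Lambda\le1/a$ a.e.\ for $0<a<1$, and that $\Lambda\ge1/a$ a.e.\
for $1<a<2$. Letting $a\to1$ along a sequence from each side then finishes the
proof. Fix $a$, on which constants may now depend, and put
$$
N_n=\lceil\exp(n^a)\rceil,\qquad V_n=U_{N_n},\qquad
\lambda_n=\sqrt{(2/a)\log n}.
$$
Then $\lambda_n\sim a^{-1}\sqrt{2\log\log N_n}$.

\medskip\noindent
\emph{The upper half.} Let $0<a<1$ and $d=2\lceil a^{-1}\log n\rceil$, so that
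$\sqrt d\sim\lambda_n$. Since $d\ll\log\log N_n$, relation (\ref{moments}) and
Stirling's formula give $\E V_n^d=\E Z^d+o(1)\ll(d/e)^{d/2}$. By Markov's
inequality,
$$
\Prob(|V_n|>\sqrt d)\ll e^{-d/2}\le n^{-1/a}.
$$
This is summable, and so $\limsup_n|V_n|/\lambda_n\le1$ a.e.

It remains to fill the gaps, whose lengths satisfy
$\Delta_n=N_{n+1}-N_n\ll N_nn^{a-1}$. Put
$$
R_n=\max_{N_n\le N\le N_{n+1}}|S_N-S_{N_n}|,
$$
and fix an even integer $q>2/(1-a)$. The estimate preceding (\ref{cov}) shows
that $\|Y_I\|\ll1$ for all $I$. Hence $\|Y_I\|_q\ll1$ for all $I$, by Lemma
\ref{mom} when $|I|$ is large and trivially otherwise. Every initial segment
of $(N_n,N_{n+1}]$ is a disjoint union of blocks
$(N_n+j2^l,N_n+(j+1)2^l]$, at most one for each $l$. There are at most
$\Delta_n/2^l$ such blocks of length $2^l$. Therefore
$$
\|R_n\|_q\ll\sum_{1\le2^l\le\Delta_n}(\Delta_n/2^l)^{1/q}\,2^{l/2}
\ll\Delta_n^{1/2}.
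$$
It follows that $\sum_n\E(R_n/\sqrt{N_n})^q\ll\sum_nn^{-(1-a)q/2}<\infty$, and
so $R_n=o(A_{N_n})$ a.e. For $N_n\le N\le N_{n+1}$ we also have
$|A_N-A_{N_n}|\le\|R_n\|=o(A_{N_n})$. Thus $\Lambda\le1/a$ a.e.

\medskip\noindent
\emph{The lower half.} Let $1<a<2$, let $J$ be large, and let $J<m<n\le2J$.
Then $e^J\le N_m\le N_n\le N_m^4$, and (\ref{cov}) gives
$$
|\E V_mV_n|\ll(N_m/N_n)^{1/2}\ll\exp(-J^{a-1}/2).
$$
Hence, by (\ref{char}),
\begin{equation}\label{indep}
\E e^{isV_m+itV_n}=e^{-(s^2+t^2)/2}+O(J^{-3})
\qquad\text{for }|s|,|t|\le J^{\delta/4}.
\end{equation}
Fix a $C^\infty$ function $\varphi$ with
$\mathbf 1_{[0,1]}\le\varphi\le\mathbf 1_{[-1,2]}$, and put
$$
\xi_n=\varphi(V_n-\lambda_J),\qquad \mu=\E\varphi(Z-\lambda_J),\qquad
W_J=\sum_{J<n\le2J}\xi_n .
$$
By Fourier inversion, $\varphi(y)=\int\psi(t)e^{ity}\,dt$, where $\psi$ is
bounded and decreases faster than any power of $|t|$. In particular, the
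integral of $|\psi|$ over $|t|>J^{\delta/4}$ is $O(J^{-3})$. Integrating
(\ref{indep}), and its special cases $s=0$ and $t=0$, we get
$$
\E\xi_n=\mu+O(J^{-3}),\qquad \E\xi_m\xi_n=\mu^2+O(J^{-3})\quad(m\ne n).
$$
Since $\xi_n^2\le\xi_n$, it follows that
$\operatorname{Var}W_J\le\E W_J+O(J^{-1})$. Moreover,
$\mu\gg e^{-(\lambda_J+1)^2/2}=J^{-1/a+o(1)}$, so $\E W_J\to\infty$.
Chebyshev's inequality now gives $\Prob(W_J=0)\to0$. Therefore, for almost
every $x$, we have $W_J>0$ for infinitely many $J$. For each such $J$ there is
an $n\in(J,2J]$ with $V_n\ge\lambda_J-1=(1-o(1))\lambda_n$. Thus
$\Lambda\ge1/a$ a.e., and Theorem \ref{th1} is proved. \qed

\end{document}
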